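\documentclass{article}
\usepackage[margin=1.125in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\spn}{\operatorname{span}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Repairing Reed-Solomon Codes by Reading\\ a Constant Number of Bits per Node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many stored bits must be \emph{read} to repair one symbol of a Reed-Solomon (RS) code. Guruswami and Wootters showed that a full-length RS code of length $n$ and constant rate can be repaired by \emph{sending} $O(n)$ bits, and they asked what is possible when reads are counted. Every previous scheme for these codes reads $\Omega(n\log n)$ bits, as the naive scheme does.

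We show that $O(n)$ reads suffice at every constant rate, which is optimal up to a constant factor. The code is unchanged, all nodes store their symbols in one suitably chosen basis of $GF(2^t)$, and the helpers do no computation. At rate $1-\eps$ we achieve $O(n\log^2(1/\eps))$ reads when the field has a suitable subfield, or when each node may have its own basis; the lower bound is about $n\log(1/\eps)$. In the standard polynomial basis $O(n\log\log n)$ reads suffice, and in every basis $O(n(\log\log n)^3)$ do.

Finally, we build constant-rate MDS codes with larger symbols, of $t$ bits, that are repaired with the optimal $\Theta(n+t)$ reads when $t\le n^{1-\delta}$ and when $t\ge n\log n$. To our knowledge, no constant-rate MDS codes of any symbol size were known to be repairable with $o(n\log n)$ reads.
\end{abstract}

\section{Introduction}\label{sec:intro}

A storage system that uses a Reed-Solomon code treats a file as a polynomial $f$ of degree less than $k$ over $F=GF(2^t)$, and keeps one value $f(\alpha)$ on each of $n$ nodes. When the node $\alpha^*$ is lost, its value has to be rebuilt from the other nodes, called \emph{helpers}. Interpolation does this from $k$ whole symbols, that is, from $kt$ bits.

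Guruswami and Wootters~\cite{GW} discovered that far less needs to cross the network. If $n=|F|$ and $k=n/2$, it is enough for each helper $\alpha$ to send the single bit
\[ \tr\left(\frac{f(\alpha)}{\alpha-\alpha^*}\right). \]
The \emph{bandwidth} drops from $\Theta(n\log n)$ bits to $n-1$.

This saving does not extend to the disks. As $\alpha^*$ varies, a helper is asked for every nonzero parity of its $t$ stored bits, and a typical parity involves half of them. Changing the basis in which the symbol is stored only permutes these questions. So the \emph{access} of the scheme, the number of stored bits that it reads, is still $\Theta(n\log n)$. Guruswami and Wootters pointed this out, and asked how well RS codes can do in terms of access~\cite[Section 7, Question 2]{GW}. Later work settled the question for full-length codes with two or three parities~\cite{DV,LZ,LXZ}. At constant rate, it has not improved on the order of the naive scheme.

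\paragraph{Our contributions.}
We show that at every constant rate the optimal access has the same order as the optimal bandwidth.
\begin{enumerate}
\item[(1)] \textbf{Optimal access for full-length RS codes.} For every fixed rate and all large $t$, there is a basis of $F$ in which the full-length RS code is repaired by reading $O(n)$ bits. The helpers forward these bits as they are, so the bandwidth is $O(n)$ too.
\item[(2)] \textbf{All evaluation sets and all rates.} If $n-k\ge 2^{t-s}$, then any RS code over $F$ can be repaired with bandwidth $(n-1)s$~\cite{DM}. We show that, with a suitable basis at each node, it can be repaired with access $O(ns\min\{s,\log(2t/s)\})$.
\item[(3)] \textbf{Bases that we do not get to choose.} At constant rate, the polynomial basis admits an explicit scheme with access $O(n\log\log n)$. Every basis admits access $O(n(\log\log n)^3)$.
\item[(4)] \textbf{Larger symbols.} We combine (2) with piggybacking to get constant-rate MDS array codes with $t$-bit symbols and access $O(n+t)$, both for $t\le n^{1-\delta}$ and for $t\ge n\log n$. This matches the elementary lower bound $k+t-1$.
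\end{enumerate}

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model and reviews earlier work, and Section~\ref{sec:results} states the theorems. Section~\ref{sec:framework} develops the tools. We apply them to RS codes in Section~\ref{sec:upper} and to larger symbols in Section~\ref{sec:large}. Lower bounds are in Section~\ref{sec:lower}, and open questions in Section~\ref{sec:discussion}.

\section{Set-up and Related Work}\label{sec:prelim}

\subsection{Codes, Formats and Access}

Throughout, $F=GF(2^t)$, the map $\tr$ is the trace from $F$ to $\F_2$, and logarithms are to base $2$. A \emph{subspace} is an $\F_2$-subspace unless we say otherwise. For $A\subseteq F$ with $|A|=n$, the code $RS(A,k)$ consists of the vectors $(f(\alpha))_{\alpha\in A}$ with $\deg f<k$. It is \emph{full-length} if $A=F$. It is maximum distance separable (MDS): any $k$ symbols determine the rest. With $\kappa_\alpha=\prod_{\beta\in A\setminus\{\alpha\}}(\alpha-\beta)^{-1}$, it satisfies the parity checks
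\begin{equation}\label{eq:dual}
\sum_{\alpha\in A}p(\alpha)\,\kappa_\alpha f(\alpha)=0\qquad\text{whenever }\deg p<n-k .
\end{equation}
If $A=F$, then every $\kappa_\alpha$ equals $1$.

\begin{definition}[Format and access]
A \emph{format} gives each node $\alpha$ a basis $\beta_{\alpha,1},\dots,\beta_{\alpha,t}$ of $F$ over $\F_2$. The node stores the $t$ bits $\tr(\beta_{\alpha,i}f(\alpha))$. The format is \emph{common} if all nodes have the same basis. The code has \emph{access} at most $b$ in this format if, for each $\alpha^*\in A$, there is a set of at most $b$ bits stored at the other nodes that determines $f(\alpha^*)$ for all $f$.
\end{definition}

The stored bits are the coordinates of $f(\alpha)$ in the dual basis, so this covers every linear way of writing a field element as $t$ bits. A format adds no storage. It also keeps the code systematic, since a data node can regard its raw bits as being in any format. Access in a common format is the \emph{I/O cost} of~\cite{DDC,LZ,LXZ}.

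Given a basis and a subspace $Q\subseteq F$, let $\|Q\|$ be the number of basis elements that occur in the expansion of some element of $Q$. By reading $\|Q\|$ bits of node $\alpha$, we learn $\tr(\theta f(\alpha))$ for all $\theta\in Q$.

\subsection{Functions on $F$}

Each function $h:F\to F$ is represented by a unique polynomial of degree less than $2^t$, and $\deg h$ is the degree of that polynomial. The \emph{algebraic degree} of $h$ is the largest number of ones in the binary expansion of an exponent that occurs in it. A product of $c$ maps that are affine over $\F_2$ has algebraic degree at most $c$.

For a subspace $U$, the polynomial $L_U(X)=\prod_{u\in U}(X-u)$ involves only the monomials $X^{2^i}$. If $U$ is a vector space over a subfield of size $q$, it involves only the monomials $X^{q^i}$~\cite[Chapter 3]{LN}. Put $V=L_U(F)$, so that $\dim V=t-\dim U$. Then
\begin{equation}\label{eq:ore}
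L_V\circ L_U=X^{2^t}-X=L_U\circ L_V .
\end{equation}
The first equality holds because both sides are monic, have the same degree, and vanish on $F$. For the second, compose the first with $L_U$ on the left, use that $L_U$ commutes with $X^{2^t}-X$, and cancel $L_U$ on the right. It follows that $U=L_V(F)$. We call $U$ and $V$ \emph{partners}; either one may be chosen freely.

\subsection{Access of Reed-Solomon Codes}

Dau and Milenkovic~\cite{DM} extended the scheme of~\cite{GW} using subspace polynomials. Dau, Duursma and Chu~\cite{DDC} showed that, for families of full-length codes, these bandwidth-optimal schemes read as much as the naive scheme. The optimal I/O cost with two or three parities was then studied in~\cite{DV,LDWJV,LZ,LXZ}; for full-length codes it is $nt-\Theta(n)$. For more parities, the best full-length scheme that we know of is due to Liu and Zhang~\cite{LZ}. It reads $(n-1)t-(j+1)n/2$ bits when $n-k>2^j$, which is about $nt/2$ at constant rate.

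At the other extreme, Chen, Ye and Barg~\cite{CYB}, building on~\cite{TYB}, constructed RS codes whose access meets the cut-set bound of~\cite{DGWWR}. Their symbol size is at least exponential in $n$.

The closest work to ours in technique is by Shutty and Wootters~\cite{SW}. They showed that any $F$-linear function of a full-length codeword of rate $1-\eps$ can be computed with \emph{bandwidth} $O(n\eps^{-1}\log(1/\eps))$. From them we take the idea of writing a linear function as a low-degree multiplier times a function whose unwanted conjugates have low degree. They do not consider access. We need only sums over cosets of a subspace, and for these we find queries that fit into one basis, at a cost polylogarithmic in $1/\eps$. Our Lemma~\ref{lem:round} is also related to the fact that large subcodes of RS codes satisfy parity checks supported on affine subspaces, which underlies lifted codes~\cite{GKS}.

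\subsection{Existing Results for General MDS Codes}

MDS array codes with optimal access are known for large symbols~\cite{YB}. For smaller symbols, the piggybacking framework of Rashmi, Shah and Ramchandran~\cite{RSR} and the codes of Rawat, Tamo, Guruswami and Efremenko~\cite{RTGE} divide the nodes into groups. They read a little from most helpers, and everything from the group of the failed node. Our schemes have this shape too. The difference is that those works \emph{design} parity checks that expose sums over a group, while we find such checks inside the ordinary RS code.

Those constructions work over a field with at least about $n$ elements, and read at least one field element from each of $k$ or more helpers. So they read $\Omega(n\log n)$ bits. The general trade-off between repair cost, sub-packetization and field size is Open Problem~9 of the survey~\cite{survey}. See~\cite{ZLH} for recent lower bounds.

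\section{Results Overview}\label{sec:results}

Our main theorem concerns full-length codes in a common format.

\begin{theorem}\label{thm:main}
Let $n=|F|=2^t$, let $s\ge1$ be an integer, and let $k\le(1-2^{-s})n$.
\begin{itemize}
\item[(a)] If $t$ is sufficiently large in terms of $s$, then $RS(F,k)$ has access at most $(2^{s+1}+4)(s+1)^2\,n$ in some common format.
\item[(b)] If $a\ge s+1$ divides $t$, and $t$ is sufficiently large in terms of $a$, then $RS(F,k)$ has access at most $5a(s+1)\,n$ in some common format.
\end{itemize}
\end{theorem}

Any repair scheme contacts at least $k$ helpers, so at every fixed rate the optimal access is $\Theta(n)$. Taking $a=s+1$ in part (b) gives $O(n\log^2(1/\eps))$ at rate $1-\eps$. If the nodes may use different bases, we need no subfield, and the evaluation points and the rate can be arbitrary.

\begin{theorem}\label{thm:general}
Let $A\subseteq F$ have size $n$, and let $n-k\ge2^{t-s}$ for an integer $1\le s\le t$. Then $RS(A,k)$ has access $O(ns\min\{s,\log(2t/s)\})$ in some format. The implied constant is absolute.
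\end{theorem}

Next we consider formats that are given in advance.

\begin{theorem}\label{thm:given}
Let $n=|F|=2^t$ and $k\le(1-2^{-s})n$, for an integer $1\le s<t$.
\begin{itemize}
\item[(a)] If symbols are stored as their coefficients in a polynomial basis $1,\gamma,\dots,\gamma^{t-1}$, then $RS(F,k)$ has access at most $(1+\lceil\log(t/s)\rceil)\,sn$.
\item[(b)] In every common format, $RS(F,k)$ has access $O(ns^2\log^3t)$.
\end{itemize}
\end{theorem}

The last theorem covers larger symbols. An $(n,k)$ MDS array code with $t$-bit symbols encodes $kt$ bits onto $n$ nodes of $t$ bits each, so that any $k$ nodes determine the file. Its access is defined as before.

\begin{theorem}\label{thm:large}
Fix an integer $s\ge1$. Let $n=2^w$, where $w$ is a sufficiently large power of two, and let $k\le(1-2^{-s})n$. For every $\ell\ge1$ there is an $\F_2$-linear $(n,k)$ MDS array code with symbols of $t=\ell\log n$ bits and access
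\[ O_s\left(t+\frac{n\log n}{\log(2+n/\ell)}\right). \]
\end{theorem}

This is $O_s(n/\delta)$ for $t\le n^{1-\delta}$, and $O_s(t)$ for $t\ge n\log n$. In both ranges it is optimal up to a constant factor at fixed rate, even as a bound on bandwidth.

\paragraph{The idea.}
A helper holds only $t$ bits, so we arrange for it to be asked only about $t$ different questions. We split the nodes into the cosets of a subspace $U$ of index about $t$. To repair $\alpha^*$, we read all of the other nodes in its coset, which costs only $O(n)$ bits. It remains to learn the sum of $f$ over the coset, and this question is the same for all failures in that coset.

The sum is the inner product of $f$ with a translate of the indicator $\ind U$. This indicator has very high degree, but its \emph{algebraic} degree is only about $\log t$. We show that, modulo parity checks, a function of small algebraic degree can be replaced by one with values in a small subspace. That gives Theorem~\ref{thm:given}. To remove the factor $\log t$, we write $\ind U$, again modulo parity checks, as a low-degree polynomial $v$ times a function of \emph{constant} algebraic degree. The multiplier $v$ takes at most $t$ values, and we build the basis around them.

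\section{A Framework for Low-Access Repair}\label{sec:framework}

\begin{definition}
Let $U$ and $\Gamma$ be subspaces of $F$, and let $v:F\to F$. The triple $(U,v,\Gamma)$ is \emph{$s$-admissible} if $\deg v<2^{t-s}$ and, for every $\zeta\in F$, there is a function $G:F\to\Gamma$ with
\[ \deg(\zeta\ind U-vG)<2^{t-s}. \]
\end{definition}

If $(U,v,\Gamma)$ is $s$-admissible, then so is $(U,\theta v,\Gamma)$ for any $\theta\in F^*$. An admissible triple gives a repair scheme through dual codewords, as in~\cite{GW}.

\begin{lemma}\label{lem:repair}
Let $(U,v,\Gamma)$ be $s$-admissible, and let $n-k\ge2^{t-s}$. For $f\in RS(A,k)$ and $\alpha^*\in A$, the symbol $f(\alpha^*)$ is determined by
\begin{itemize}
\item the symbols $f(\alpha)$ of the helpers $\alpha\in\alpha^*+U$, and
\item the bits $\tr(\theta\kappa_\alpha f(\alpha))$ with $\theta\in v(\alpha-\alpha^*)\Gamma$, for the helpers $\alpha\notin\alpha^*+U$.
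\end{itemize}
\end{lemma}
\begin{proof}
Given $\zeta$, take $G$ as in the definition and put $p=\zeta\ind U-v\cdot(G-G(0))$. Then $\deg p<n-k$ and $p(0)=\zeta$, and $p(x)\in v(x)\Gamma$ for $x\notin U$. Apply \eqref{eq:dual} to $p(X-\alpha^*)$ and take traces:
\[ \tr(\zeta\kappa_{\alpha^*}f(\alpha^*))=\sum_{\alpha\ne\alpha^*}\tr\big(p(\alpha-\alpha^*)\kappa_\alpha f(\alpha)\big). \]
The listed data determine the right side. As $\zeta$ is arbitrary, they determine $f(\alpha^*)$.
\end{proof}

We now identify subspaces $\Gamma$ that can be used.

\begin{definition}
A subspace $\Gamma$ with basis $\beta_1,\dots,\beta_m$ is \emph{$\rho$-good} if any $\rho$ or fewer of the $t$ vectors
\[ \big(\beta_1^{2^{-j}},\dots,\beta_m^{2^{-j}}\big)\in F^m,\qquad j\in\mathbb Z/t\mathbb Z, \]
are linearly independent over $F$. Here $\beta^{2^{-j}}$ is the unique $2^j$-th root of $\beta$.
\end{definition}

Let $\gamma$ have degree $t$ over $\F_2$, and for $m\le t$ put
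\[ \Gamma_m=\spn\{1,\gamma,\dots,\gamma^{m-1}\}. \]
The conjugates of $\gamma$ are distinct, so $\Gamma_m$ is $m$-good by the Vandermonde determinant. The same holds for $\theta\Gamma_m$ with $\theta\in F^*$, since this only rescales each vector.

\begin{lemma}[Rounding]\label{lem:round}
Let $h:F\to F$ have algebraic degree at most $c$, let $1\le s\le t$, and let $\Gamma$ be $sc$-good. Then there is a function $G:F\to\Gamma$ with $\deg(h-G)<2^{t-s}$.
\end{lemma}
\begin{proof}
By additivity we may assume that $h(x)=\zeta x^e$, where the $t$-bit expansion of $e$ has at most $c$ ones. Let $e_j$ be the cyclic shift of $e$ by $j$ places, so that $(x^e)^{2^j}=x^{e_j}$ on $F$. Put $J=\{j:e_j\ge2^{t-s}\}$. An index $j$ is in $J$ exactly when the shift by $j$ moves a one of $e$ into the top $s$ positions. Hence $|J|\le sc$.

If $0\notin J$, take $G=0$. Otherwise, since $\Gamma$ is good, there are $a_1,\dots,a_m\in F$ such that $b_j:=\sum_ia_i\beta_i^{2^{-j}}$ equals $\zeta$ for $j=0$ and vanishes for all other $j\in J$. The function
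\[ G(x)=\sum_{i=1}^m\beta_i\,\tr(a_ix^e)=\sum_{j=0}^{t-1}b_j^{2^j}x^{e_j}=\zeta x^e+\sum_{j\notin J}b_j^{2^j}x^{e_j} \]
takes values in $\Gamma$, and the last sum has degree less than $2^{t-s}$.
\end{proof}

If $U$ has codimension $c$, then $\ind U$ is a product of $c$ affine functions. So Lemma~\ref{lem:round} gives our first family of triples.

\begin{lemma}\label{lem:plain}
If $U$ has codimension $c$ and $\Gamma$ is $sc$-good, then $(U,1,\Gamma)$ is $s$-admissible. \qed
\end{lemma}

In the second family, the dimension of $\Gamma$ does not grow with $c$. Let $V$ be a subspace of dimension $c$ with partner $U$, and write $L_V(Y)=\sum_{i=0}^c\mu_iY^{2^i}$. For $1\le a\le c$ and $q=2^a$, define
\begin{equation}\label{eq:ZR}
Z(Y)=\sum_{i=a}^c\mu_i^{1/q}\,Y^{2^{i-a}},\qquad R(Y)=\frac{Z(Y)}{Y},\qquad E(Y)=\sum_{i=0}^{a-1}\mu_iY^{2^i-1}.
\end{equation}
Thus $L_V(Y)=Z(Y)^q+YE(Y)$.

\begin{lemma}[Factoring the indicator]\label{lem:factor}
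Let $s+1\le a\le c$. Suppose that $c\ge a+s-1$, or that $V$ is a vector space over a subfield of size $2^a$. If $\Gamma$ is $a(s+1)$-good, then $(U,\,R\circ L_U,\,\Gamma)$ is $s$-admissible.
\end{lemma}
\begin{proof}
Write $\sigma=L_U(x)$, which lies in $V$ for $x\in F$, and put $v(x)=R(\sigma)$. The polynomial $L_V(Y)/Y$ vanishes on $V\setminus\{0\}$ and takes the value $\mu_0\ne0$ at $0$. Therefore
\[ \mu_0\ind U(x)=v(x)\,Z(\sigma)^{q-1}+E(\sigma)\qquad\text{for all }x\in F. \]
We consider the three ingredients in turn.
\begin{itemize}
\item Since $\deg L_U=2^{t-c}$ and $\deg R<2^{c-a}$, we have $\deg v<2^{t-a}\le2^{t-s-1}$.
\item As a function of $x$, the term $E(\sigma)$ has degree less than $2^{a-1+t-c}$. This is at most $2^{t-s}$ under the first hypothesis. Under the second hypothesis $E$ is constant.
\item The function $Z(\sigma)^{q-1}=\prod_{i<a}Z(\sigma)^{2^i}$ is a product of $a$ maps that are $\F_2$-linear in $x$. So it has algebraic degree at most $a$.
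\end{itemize}
Given $\zeta$, apply Lemma~\ref{lem:round} to $h=\zeta\mu_0^{-1}Z(\sigma)^{q-1}$, with $s+1$ in place of $s$. This gives $G:F\to\Gamma$ with $\deg(h-G)<2^{t-s-1}$. Then
\[ \zeta\ind U-vG=v\cdot(h-G)+\zeta\mu_0^{-1}E(\sigma) \]
has degree less than $2^{t-s}$.
\end{proof}

\section{Constructions for RS Codes}\label{sec:upper}

\subsection{When the Basis Is Given}

\begin{proof}[Proof of Theorem~\ref{thm:given}(a)]
Let $c=\lceil\log(t/s)\rceil$ and $m=sc$. If $m\ge t$, read everything. Otherwise, let $\theta\in F^*$ be such that $\tr(\theta y)$ is the coefficient of $\gamma^{t-1}$ in $y$. For $i<m$, the functional $y\mapsto\tr(\theta\gamma^iy)$ vanishes on $\Gamma_{t-m}$, so it depends only on the top $m$ coefficients of $y$. Thus $\|\theta\Gamma_m\|\le m$. Apply Lemmas~\ref{lem:plain} and~\ref{lem:repair} with $\Gamma=\theta\Gamma_m$ and any $U$ of codimension $c$. The access is at most
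\begin{equation}\label{eq:plaincost}
sc\,(n-n/2^c)+t\,(n/2^c-1)\le(c+1)sn. \qedhere
\end{equation}
\end{proof}

The left side of \eqref{eq:plaincost} is achievable for every $c\ge1$ with $sc\le t$, and it gives savings at small sizes. For the $(256,128)$ code over $GF(2^8)$, take $c=2$. Then $63$ helpers read their whole byte and the rest read their top two bits. The total is $888$ bits, against $1024$ for the naive scheme. Over $GF(2^{16})$ at rate $1/2$, the choice $c=3$ reads fewer than $4.625n$ bits, against $8n$.

\begin{proof}[Proof of Theorem~\ref{thm:given}(b)]
Let $c=\lceil\log t\rceil$ and $\rho=sc$. We may assume that $\rho\le t$, as otherwise we can read everything. We claim that any basis has a subset of size $O(\rho^2\log t)$ that spans a $\rho$-good subspace. Given the claim, Lemmas~\ref{lem:plain} and~\ref{lem:repair} give access $O(n\rho^2\log t)+tn/2^c=O(ns^2\log^3t)$.

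Fix $J\subseteq\mathbb Z/t\mathbb Z$ of size $\rho$, and associate to $\beta\in F$ the row $(\beta^{2^{-j}})_{j\in J}\in F^\rho$. Applying a nonzero linear form to this row gives a map $\beta\mapsto\sum_{j\in J}b_j\beta^{2^{-j}}$. Some two cyclically consecutive elements of $J$ are at distance at least $t/\rho$. So, after a Frobenius substitution in $\beta$, this map is a nonzero polynomial of degree at most $2^{t-t/\rho}$. Its kernel has dimension at most $t-t/\rho$, and therefore misses at least $t/\rho$ elements of the basis.

Draw $m>8\rho^2\ln t$ basis elements independently and uniformly. As long as the rows drawn so far fail to span $F^\rho$, the next draw raises their rank with probability at least $1/\rho$. By the Chernoff bound, the rows fail to span with probability at most $e^{-m/(8\rho)}<t^{-\rho}$. A union bound over $J$ proves the claim.
\end{proof}

\subsection{When $A=F$: One Basis with Optimal Access}

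In the scheme of Lemma~\ref{lem:factor}, the helper $\alpha$ is queried in the space $R(y)\Gamma$, where $y=L_U(\alpha-\alpha^*)\in V$. Each $y\in V$ arises from exactly $n/|V|$ points $\alpha$. Hence, in any common format, the access is at most
\begin{equation}\label{eq:cost}
\frac{n}{|V|}\Big(t+\sum_{y\in V\setminus\{0\}}\|R(y)\Gamma\|\Big).
\end{equation}
We want $|V|$ to be about $t$ and the spaces $R(y)\Gamma$ to be sparse in one basis. We choose $V$ at random, starting with the simpler case of a subfield.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $B\subseteq F$ be the subfield of size $q=2^a$. Put $m=a(s+1)$ and $\Gamma=\Gamma_m$. Let $d\ge1$ be the largest integer for which $P=(q^d-1)/(q-1)$ satisfies $Pm\le t/2$, and put $N=q^d$. Increasing $d$ by one replaces $P$ with $P+N\le2N$, so $t/N<4m$.

Choose $z_1,\dots,z_d\in F$ uniformly, and let $V$ be their $B$-span. They are dependent over $B$ with probability at most $N/2^t$. When they are independent, $L_V(Y)=Z(Y)^q+\mu_0Y$. So for $y\in V\setminus\{0\}$,
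\[ R(y)^q=\mu_0\,y^{1-q}. \]
In particular, $R$ is constant on the nonzero points of each $B$-line through the origin. Let $y_1,\dots,y_P$ represent these lines. They are pairwise non-proportional linear forms in $z_1,\dots,z_d$.

Suppose that $\sum_jg_jR(y_j)=0$, with $g_j\in\Gamma$ not all zero. Taking $q$-th powers and clearing denominators gives
\[ \sum_jg_j^q\prod_{i\ne j}y_i^{q-1}=0. \]
The left side is a polynomial in the $z_i$ of degree less than $N$. It is not the zero polynomial, as one sees by reducing modulo a form $y_j$ with $g_j\neq0$. By the Schwartz--Zippel lemma, it vanishes with probability at most $N/2^t$. There are fewer than $2^{Pm}\le2^{t/2}$ choices of $(g_j)$, and $N\le qt$. So for large $t$ there is a choice of independent $z_i$ for which the sum $\sum_jR(y_j)\Gamma$ is direct.

Take a basis of each summand and extend their union to a basis of $F$. Then $\|R(y)\Gamma\|=m$ for all nonzero $y\in V$. By Lemma~\ref{lem:factor} and \eqref{eq:cost}, the access is at most $tn/N+mn\le5mn$.
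\end{proof}

Without a subfield, the values of $R$ satisfy more complicated linear relations. We show that for a generic $V$ these relations form a Reed-Muller code. Let $\RM(j,c)$ denote the Boolean functions on $\F_2^c$ of degree at most $j$. For $1\le a\le c$, the dual of $\RM(a-1,c)$ is $\RM(c-a,c)$, and the latter is spanned by the indicators of the affine subspaces of dimension $a$~\cite[Chapter 13]{MS}.

For the next lemma, $z_1,\dots,z_c$ are indeterminates and $y_u=\sum_iu_iz_i$ for $u\in\F_2^c$. Write $\prod_u(Y-y_u)=\sum_{i=0}^c\mu_iY^{2^i}$, with $\mu_i\in\F_2[z_1,\dots,z_c]$. For $0\le a\le c$, set
\[ P_{a,c}(u)=\sum_{i=a}^c\mu_i\,y_u^{2^i-2^a}. \]
This is a polynomial in the $z_i$ of degree at most $2^c-2^a$.

\begin{lemma}\label{lem:RM}
Let $1\le a\le c$ and $\varphi:\F_2^c\to\F_2$. If $\sum_u\varphi(u)P_{a,c}(u)=0$, then $\varphi\in\RM(a-1,c)$.
\end{lemma}
\begin{proof}
We use induction on $a$. Fix a nonzero direction $d\in\F_2^c$. An invertible linear substitution in the $z_i$ permutes the $y_u$ and fixes the $\mu_i$. So we may assume that $d$ is the last unit vector.

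Now set $z_c=0$. The product $\prod_u(Y-y_u)$ becomes the square of the corresponding product in $c-1$ variables. Hence $P_{a,c}(u',u_c)$ becomes $P_{a-1,c-1}(u')^2$. Taking a square root, we obtain
\[ \sum_{u'\in\F_2^{c-1}}\big(\varphi(u',0)+\varphi(u',1)\big)P_{a-1,c-1}(u')=0. \]
If $a=1$, note that $P_{0,c-1}(u')$ is zero for $u'\ne0$ and nonzero for $u'=0$. Thus $\varphi(d)=\varphi(0)$. This holds for every $d$, so $\varphi$ is constant. If $a>1$, induction shows that $\varphi(u+d)+\varphi(u)$ has degree at most $a-2$. This holds for every $d$, so $\varphi$ has degree at most $a-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Put $a=s+1$, $q=2^a$, $m=a^2$ and $\Gamma=\Gamma_m$. Let $N=2^c$ be the largest power of two with $Nm\le t/2$, so that $t/N<4m$. For large $t$ we have $c\ge2s=a+s-1$, and Lemma~\ref{lem:factor} applies to every $V$ of dimension $c$.

Choose $z_1,\dots,z_c\in F$ uniformly. They are dependent with probability at most $N/2^t$. When they are independent, let $V$ be their span. Then $R(y_u)^q=P_{a,c}(u)$ by \eqref{eq:ZR}. Define an $\F_2$-linear map on $m$-tuples of Boolean functions on $\F_2^c$ by
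\[ \Psi(\varphi_0,\dots,\varphi_{m-1})=\sum_{i=0}^{m-1}\gamma^i\sum_u\varphi_i(u)R(y_u)\in F. \]
We claim that the $z_i$ can be chosen so that $\ker\Psi=\RM(a-1,c)^m$.

The exponents in $R$ have at most $c-a$ ones. So each coordinate of $u\mapsto R(y_u)$ lies in $\RM(c-a,c)$, and the kernel always contains $\RM(a-1,c)^m$. Now fix a tuple outside this space. The $q$-th power of its image is
\[ \sum_i\gamma^{qi}\sum_u\varphi_i(u)P_{a,c}(u). \]
The elements $\gamma^{qi}$ are independent over $\F_2$. Hence, by Lemma~\ref{lem:RM}, this is a nonzero polynomial in the $z_i$. Its degree is less than $N$, so it vanishes with probability at most $N/2^t$. There are at most $2^{Nm}\le2^{t/2}$ tuples. The total failure probability is at most $2N2^{-t/2}<1$, which proves the claim.

Let $\mathcal S$ be a family of $a$-dimensional affine subspaces of $\F_2^c$ whose indicators form a basis of $\RM(c-a,c)$. Consider the functionals $\sum_{u\in S}\varphi_i(u)$, for $S\in\mathcal S$ and $0\le i<m$. They are independent, and their common kernel is $\ker\Psi$. So they are the coordinates with respect to some basis $(b_{S,i})$ of the image of $\Psi$. In this basis,
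\[ \gamma^iR(y_u)=\sum_{S\in\mathcal S:\ u\in S}b_{S,i}. \]
Extend $(b_{S,i})$ to a basis of $F$. Then
\[ \sum_u\|R(y_u)\Gamma\|\le m\sum_{S\in\mathcal S}|S|\le mqN. \]
By \eqref{eq:cost}, the access is at most $(4+q)mn$.
\end{proof}

In both parts the random choice succeeds with probability $1-o(1)$, and success can be checked by linear algebra.

\begin{remark}[Balancing the load]\label{rem:balance}
In these schemes, a fraction $O_s(1/t)$ of the helpers read their whole symbol. For $A=F$ and a common format, we may replace $p(X-\alpha^*)$ by $p(\eta(X-\alpha^*))$ in Lemma~\ref{lem:repair}, for any $\eta\in F^*$. This permutes the roles of the helpers and leaves the format unchanged. If $\eta$ is uniform, or cycles through $F^*$ over many codewords, then \emph{every} helper reads $O_s(1)$ bits per codeword on average.
\end{remark}

\subsection{Arbitrary Evaluation Points}

When the bases may differ between nodes, we can absorb the multipliers in \eqref{eq:dual} by letting node $\alpha$ store $\kappa_\alpha f(\alpha)$. We do so throughout this subsection. We first choose $U$ so that no coset contains too many nodes.

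\begin{lemma}\label{lem:equi}
For $A\subseteq F$ of size $n$ and $c\le t$, there is a subspace $U$ of codimension $c$ such that each coset of $U$ contains at most $n/2^c+\sqrt n$ points of $A$.
\end{lemma}
\begin{proof}
Two distinct points lie in the same coset of a random $U$ with probability at most $2^{-c}$. So for some $U$, the numbers $n_C=|A\cap C|$ satisfy $\sum_Cn_C^2\le n+n^2/2^c$. Equivalently, $\sum_C(n_C-n/2^c)^2\le n$.
\end{proof}

If $s\le t/2$ and $n\ge2^{t-s}$, then $t\sqrt n\le3n$. So reading a whole coset costs at most $tn/2^c+3n$ bits. The next proposition allows for an extra subspace $W$, which we will need in Section~\ref{sec:large}.

\begin{proposition}\label{prop:greedy}
Let $n-k\ge2^{t-s}$ with $s\ge1$, put $m=(s+1)^2$, and suppose that $t\ge2m4^s$. Let $W$ be a subspace of dimension at most $t/4$. Then $RS(A,k)$ has access at most $(5m+3)n$ in a format in which the basis of every node contains a basis of $W$.
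\end{proposition}
\begin{proof}
Let $N=2^c$ be the largest power of two with $Nm\le t/2$. Then $c\ge2s$, $c<t/4$ and $t/N<4m$. Take $U$ from Lemma~\ref{lem:equi}, and let $V$ be its partner. Apply Lemma~\ref{lem:factor} with $a=s+1$ and $\Gamma=\Gamma_m$.

We will choose a scalar $\theta_{y^*}\in F^*$ for each $y^*\in V$. A node $\alpha^*$ with $L_U(\alpha^*)=y^*$ is repaired using the triple $(U,\theta_{y^*}R\circ L_U,\Gamma)$. A helper $\alpha$ with $L_U(\alpha)=y\ne y^*$ is then queried in the space $\theta_{y^*}R(y-y^*)\Gamma$. It suffices to make the sum
\begin{equation}\label{eq:direct}
W+\sum_{y^*\in V\setminus\{y\}}\theta_{y^*}R(y-y^*)\Gamma
\end{equation}
direct for every $y\in V$. The nodes with $L_U(\alpha)=y$ can then use a basis that contains a basis of each summand, and the access is at most $mn+tn/N+3n\le(5m+3)n$.

Choose the scalars one at a time. When we come to $\theta_{y^*}$, consider any $y\ne y^*$ with $R(y-y^*)\neq0$. Let $S_y$ be the part of \eqref{eq:direct} chosen so far. A scalar $\theta$ is forbidden if $\theta R(y-y^*)g\in S_y$ for some nonzero $g\in\Gamma$. This excludes at most $2^m|S_y|\le2^{t/4+Nm}\le2^{3t/4}$ values. There are fewer than $N$ values of $y$, and $N<2^{t/4}$. So a nonzero choice remains.
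\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $s>t/2$, then reading everything costs at most $2sn$ bits, so assume $s\le t/2$. Let $c=\lceil\log(t/s)\rceil$. If $sc\ge t$, reading everything costs at most $scn$ bits. Otherwise, use Lemma~\ref{lem:plain} with $U$ from Lemma~\ref{lem:equi}, and with a basis that contains a basis of $\Gamma_{sc}$. In either case the access is at most $(sc+s+3)n=O(ns\log(2t/s))$.

If $t<2(s+1)^24^s$, this bound is already $O(ns^2)$. If not, Proposition~\ref{prop:greedy} gives a format with access $O(ns^2)$.
\end{proof}

\section{Larger Symbols}\label{sec:large}

We now prove Theorem~\ref{thm:large}. Let $K=GF(2^w)$ and $n=|K|$. A codeword will consist of $\ell$ \emph{layers}. Each layer is a function $K\to K$, and node $\alpha$ stores the value of every layer at $\alpha$. We follow the piggybacking approach of~\cite{RSR}: a layer is a codeword of $RS(K,k)$ plus a shift that carries information about other layers. The next lemma gives shifts that can be read cheaply.

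\begin{lemma}\label{lem:carry}
Let $B\subseteq K$ be a subfield of size $2^m$ with $m>s$, and put $d=w/m$ and $D=n2^{-sd}$. There is a $B$-linear map $\Phi$ from $B^{D-1}$ to functions $K\to K$ with the following property. Let $\psi=f+\Phi(b)$, where $f\in RS(K,k)$. Then $b$ is determined by the values $\tr_{K/B}(\psi(\alpha))$ at any $n-1$ points $\alpha$.
\end{lemma}
\begin{proof}
Consider the exponents $e<n$ whose $d$ digits in base $2^m$ are all less than $2^{m-s}$. There are $D$ of them, and each is less than $n/2^s\le n-k$. This set of exponents is closed under cyclic shifts of the digits. So the $K$-span of the functions $x^e$ contains the $B$-valued functions $\tr_{K/B}(\theta x^e)$, and it is spanned by them. Hence there are $B$-valued functions $h_0=1,h_1,\dots,h_{D-1}$ of degree less than $n-k$ that are linearly independent over $B$.

Choose $g_1,\dots,g_{D-1}:K\to B$ such that $\sum_xh_i(x)g_j(x)$ is $1$ for $i=j$ and $0$ otherwise, for $0\le i<D$. Choose $\theta\in K$ with $\tr_{K/B}(\theta)=1$, and put $\Phi(b)=\theta\sum_jb_jg_j$. By \eqref{eq:dual}, the function $\tau=\tr_{K/B}\circ\psi$ satisfies
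\[ \sum_x\tau(x)=0,\qquad\sum_xh_i(x)\tau(x)=b_i\quad(1\le i<D). \]
The first equation supplies the missing value of $\tau$, and the others then give $b$.
\end{proof}

If the bases used for this layer contain a basis of $B$, then $b$ is obtained by reading $m$ bits from each helper.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Suppose first that $\ell\le\ell_0:=n2^{-24s}$.

\emph{Levels.} For $j\ge0$, put $\lambda_j=(2/3)^jw$ and $L_j=\lceil n2^{-\lambda_j}\rceil$. Assign the $\ell$ layers to levels $0,1,\dots,J$ in order, giving level $j$ exactly $L_j$ layers, except that level $J$ may have fewer. Level $0$ has one layer. If $J=0$, Proposition~\ref{prop:greedy} finishes the proof, so assume $J\ge1$. Then $\ell>L_{J-1}\ge n2^{-3\lambda_J/2}$, and so
\begin{equation}\label{eq:lambda}
\lambda_J>\tfrac23\log(n/\ell)\ge16s.
\end{equation}
For $1\le j\le J$, let $m_j$ be the power of two with $8sw/\lambda_j\le m_j<16sw/\lambda_j$. By \eqref{eq:lambda} we have $m_j<w$, so $m_j$ divides $w$. Let $B_j$ be the subfield of size $2^{m_j}$, and put
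\[ d_j=w/m_j\le\frac{\lambda_j}{8s},\qquad D_j=n2^{-sd_j}\ge n2^{-\lambda_j/8},\qquad N_j=L_jd_j\le\tfrac14\,n\lambda_j2^{-\lambda_j}. \]

\emph{Encoding.} For $1\le j\le J$, divide the nodes into $N_j$ groups of size at most $\lceil n/N_j\rceil$. The \emph{sum} of a group is the sum of the level-$j$ contents of its nodes. It consists of at most $N_j$ elements of $B_j$. The layers of level $J$ are codewords of $RS(K,k)$. For $j=J,J-1,\dots,1$ in turn, each layer of level $j-1$ is a codeword plus a shift from Lemma~\ref{lem:carry} over $B_j$. These shifts carry the $N_j$ group sums of level $j$, and each sum is kept within a single layer.

We check that there is room. Since $4\cdot2^{3\lambda/8}\ge\lambda^2$ for $\lambda\ge16$,
\[ L_{j-1}D_j\ge n^22^{-13\lambda_j/8}\ge\tfrac14n^2\lambda_j^22^{-2\lambda_j}\ge4N_j^2. \]
As $N_j\ge L_{j-1}$, this gives $D_j\ge4N_j$. So one layer holds $\lfloor(D_j-1)/N_j\rfloor\ge D_j/(4N_j)$ sums, and the $L_{j-1}$ layers together hold at least $N_j$.

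The code is $\F_2$-linear and encodes $k\ell w$ bits. Any $k$ nodes determine level $J$. That determines the shifts in level $J-1$, hence level $J-1$ itself, and so on. Thus the code is MDS.

\emph{Repair.} Store the layers of level $j-1$ in bases that contain a basis of $B_j$. For level $0$, take the format of Proposition~\ref{prop:greedy} with $W=B_1$. This is allowed for large $w$, because $m_1<24s$.

To recover the level-$j$ contents of $\alpha^*$ for $j\ge1$, first obtain the sum of its group from the appropriate layer of level $j-1$. This reads at most $m_jn$ bits. Then read level $j$ at the other members of the group, which takes at most $(n/N_j)L_jw=m_jn$ bits. The step for $j=1$ reveals the entire shift of the layer in level $0$. Subtracting the shift, we repair that layer by Proposition~\ref{prop:greedy}.

The $m_j$ are bounded by a geometric sequence, and $\sum_jm_j<48sw/\lambda_J$. By \eqref{eq:lambda}, the total access is
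\[ O\left(\frac{snw}{\log(n/\ell)}+s^2n\right), \]
which is within the stated bound.

If $\ell>\ell_0$, place $\lceil\ell/\ell_0\rceil$ such codes side by side, each with at most $\ell_0$ layers. Each has access $O_s(nw)$, so the total is $O_s(\ell w)=O_s(t)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Access is at least bandwidth, so two bounds from~\cite{GW} apply. Every repair scheme for an MDS code with $t$-bit symbols needs at least $k+t-1$ bits. Every linear repair scheme for a linear MDS code over $F$ needs at least $(n-1)\log\frac{n-1}{n-k}$ bits. The schemes in our model are automatically linear, because the bits read are linear functions of the file.

The first bound shows that Theorem~\ref{thm:main} is optimal up to a constant factor at each fixed rate. It shows the same for Theorem~\ref{thm:large} in the two ranges described above. Together, the bounds show that for full-length codes of any rate at least $1/2$, Theorem~\ref{thm:general} is within a factor $O(\min\{s,\log(2t/s)\})=O(\log\log n)$ of optimal, where $s$ is taken as small as possible.

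We add a bound which shows that the multiplier $v$ of Lemma~\ref{lem:factor} cannot be dispensed with. If all of the lightly loaded helpers answer the same question, as they do in Theorem~\ref{thm:given}, then the factor $\log\log n$ is unavoidable.

\begin{proposition}\label{prop:lower}
Consider $RS(F,k)$ in a common format. Suppose that $\alpha^*$ is repaired by reading all bits of the helpers in a set $S$, and the same $m<t$ bit positions of every other helper. Then $|S|\ge k/2^m$. Consequently, at any fixed rate, such a scheme reads at least $(n-1)(\log t-O(1))$ bits.
\end{proposition}
\begin{proof}
Let $U$ be the subspace of symbols whose $m$ chosen bits are zero, and let $V$ be its partner. Then $L_V$ has degree $2^m$ and image $U\neq\{0\}$. Put $g=\theta\prod_{\alpha\in S}(X-\alpha)$, where $\theta$ is chosen so that $L_V(g(\alpha^*))\ne0$. The polynomial $f=L_V\circ g$ vanishes on $S$ and takes all of its values in $U$. So every bit that the scheme reads from $f$ is zero, although $f(\alpha^*)\ne0$. Therefore $f$ is not a codeword, and $2^m|S|=\deg f\ge k$.

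The access is thus at least $m(n-1)+(t-m)k/2^m$. Minimizing over $m$ gives the second claim.
\end{proof}

At rate $1/2$, this matches the bound $n(1+\lceil\log t\rceil)$ of Theorem~\ref{thm:given}(a) up to an additive $O(n)$.

\section{Discussion}\label{sec:discussion}

Trace repair showed that an RS code of constant rate needs only $O(1)$ bits of communication per helper. We have shown that those bits can be taken directly from storage, once symbols are written in the right basis. This answers the access question of~\cite{GW} up to a constant factor, for full-length codes of every fixed rate over binary fields. The constants in Theorem~\ref{thm:main} are large, and at field sizes used in practice the scheme of Theorem~\ref{thm:given}(a) is the better one.

Several questions remain.
\begin{enumerate}
\item At rate $1-\eps$, is the optimal access of order $n\log(1/\eps)$, $n\log^2(1/\eps)$, or something in between? At rate $1/2$, is it $(1+o(1))n$?
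\item Our schemes balance the load only across codewords (Remark~\ref{rem:balance}). Can every helper read $O(1)$ bits of a single codeword?
\item Does the polynomial basis admit access $O(n)$? By Proposition~\ref{prop:lower}, this would need a scheme of a different shape from the one we give for that basis.
\item Theorem~\ref{thm:large} is off by up to a factor of $\log n$ when $t$ is close to $n$. Is $O(n+t)$ achievable there too? Can RS codes achieve it without piggybacking?
\end{enumerate}

\end{document}
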